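\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
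\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\colim}{colim}

\begin{document}
\title{Perfectoid towers from Frobenius lifts modulo $p^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a sufficiently ramified complete Noetherian local ring $R$ has a perfectoid tower arising from $(R,(p))$ if and only if its approximation in characteristic $p$ is $p$-root closed and Frobenius liftable modulo $p^2$. No prism is required. As a consequence, we determine which weakly normal $F$-finite complete local rings are tilts of $p$-torsion-free perfectoid towers. We also find all orientable prisms that generate perfectoid towers, and answer a question of Ishizuka in the negative.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Fix a prime $p$. Perfectoid towers were introduced by Ishiro--Nakazato--Shimomoto \cite{INS} in order to approximate perfectoid rings by Noetherian rings. The tilt of such a tower is the Frobenius tower $S\to S\to\cdots$ of a reduced $\F_p$-algebra $S$, and we often call $S$ itself the tilt. One would like to know which rings have a perfectoid tower and which rings $S$ occur as tilts.

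A general sufficient condition is due to Ishizuka \cite[Theorem 1.1]{Ish}. If $(A,(d))$ is a prism, $p,d$ is a regular sequence, and $A/pA$ is $p$-root closed in $A/pA[1/d]$, then $\{A/\varphi^i(d)A\}_{i\ge0}$ is a perfectoid tower with tilt $A/pA$. Here the tilt and its Frobenius map must lift to characteristic zero. Ishizuka asks in \cite[\S4]{Ish} whether every perfectoid tower comes from a prism.

In this paper, we show that for sufficiently ramified rings a lift modulo $p^2$ is both necessary and sufficient. An $\F_p$-algebra is \emph{$F$-liftable} if it has a flat lift to $\Z/p^2$ with an endomorphism lifting the Frobenius map. Ramification is measured by the ideal $H(S)$ annihilating the functor $T^1(S,-)$ (Definition \ref{def:H}). This ideal contains a power of every $h$ such that $S[1/h]$ is regular. For a hypersurface, it contains the partial derivatives of the equation. Our main theorem is as follows.

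\begin{theorem}[Special case of Theorem \ref{thm:main}]\label{intro:main}
Let $(S,\m)$ be a reduced $F$-finite complete Noetherian local ring of characteristic $p$. Let $t=h^2v$ be a non-zero-divisor with $h\in H(S)\cap\m$ and $v\in\m$. Let $R$ be any $p$-torsion-free complete Noetherian local ring such that $R/pR\cong S/tS$ and $pR=\wt h^2\wt vR$ for some lifts $\wt h,\wt v\in R$ of $h,v$. Then the following are equivalent.
\begin{enumerate}
\item There is a perfectoid tower arising from $(R,(p))$.
\item $S$ is $F$-liftable and $p$-root closed in $S[1/t]$.
\end{enumerate}
The tilt of every tower as in \textup{(1)} is $S$. Moreover, such rings $R$ exist whenever $S$ satisfies \textup{(2)}.
\end{theorem}

The pair $(S,t)$ takes the place of $(A/pA,d)$. The hypothesis on $t$ cannot be omitted, and it cannot be weakened to $t=h^2$ (\S\ref{sub:sharp}). It disappears if we only ask for the ring $S$. A reduced $\F_p$-algebra is \emph{weakly normal} if it is $p$-root closed in its total ring of fractions.

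\begin{theorem}[Corollary \ref{cor:tilts}]\label{intro:tilts}
Let $S$ be a weakly normal $F$-finite complete Noetherian local ring of characteristic $p$ and positive dimension.
\begin{enumerate}
\item $S$ is the tilt of a $p$-torsion-free Noetherian perfectoid tower arising from some pair $(R,I_0)$.
\item Such a tower can be found with $I_0=(p)$ if and only if $S$ is $F$-liftable.
\end{enumerate}
\end{theorem}

For towers that do come from prisms, we remove the regular sequence hypothesis of \cite{Ish}. The following statement contains \cite[Theorem 1.1]{Ish} and allows $p$-torsion.

\begin{theorem}[Theorem \ref{thm:prism}]\label{intro:prism}
Let $(A,(d))$ be any orientable prism. Then $\{A/\varphi^i(d)A\}_{i\geq0}$ is a perfectoid tower arising from $(A/dA,(p))$ if and only if the $p$-th power maps $A/(p,d^{p^i})\to A/(p,d^{p^{i+1}})$ are injective for all $i\ge0$. In this case the transition maps are injective and the tilt is $A/pA$.
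\end{theorem}

Finally, Theorem \ref{intro:main} reaches rings that no prism reaches. In particular, Ishizuka's question has a negative answer.

\begin{theorem}[Theorem \ref{thm:noprism}]\label{intro:noprism}
For every $p$ there is a $p$-torsion-free complete Noetherian local ring $R$ which has a perfectoid tower arising from $(R,(p))$, but is not isomorphic to $A/I$ for any prism $(A,I)$. The tilt of this tower has no flat lift to $\Z_p$.
\end{theorem}

To prove Theorem \ref{intro:main}, we extend a Frobenius lift modulo $p^2$ to all orders, allowing poles along $h$ that grow linearly with the power of $p$. The result still converges where $p$ is more divisible than $h^2$, and this suffices to define a tower. The rings we use are modelled on overconvergent rings as in \cite{CC}, and the successive approximations are in the style of Elkik \cite{El}.

Several recent works are close to ours. Ishiro--Shimomoto \cite{IS} construct towers from Frobenius lifts, including examples with $p$-torsion, and Hayashi \cite{Ha1} obtains towers with $p$-torsion by gluing. Hayashi \cite{Ha2} realizes linearly reductive rational double points as tilts by applying \cite{Ish}. Example \ref{ex:surface} decides which normal surface singularities are tilts. Hayashi--Ishiro--Shimomoto \cite[Theorem 4.6]{HIS} use ramification theory, following Andreatta, to obtain towers with $I_0=(p^\varepsilon)$. In the opposite direction, Yamaguchi \cite[Theorem 1.1]{Ya} proves that $R/pR$ is $F$-liftable if $R$ is a $p$-torsion-free ring defined by homogeneous equations over $W(k)$ with a tower arising from $(R,(p))$. He also shows that the converse fails. Our Theorem \ref{thm:necessary} starts from a similar first-order computation. It concerns the tilt instead of $R/pR$ and needs no grading.

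\section{Perfectoid Towers}

We first recall the axioms and record two lemmas. For $\delta$-rings and prisms we follow \cite{BS}. We write $M[a]$ for the kernel of $a$ on a module $M$.

\begin{definition}[{\cite[Definitions 3.4, 3.21 and 3.34]{INS}}]
A tower of rings $R_0\xrightarrow{\iota_0}R_1\xrightarrow{\iota_1}\cdots$ is a \emph{perfectoid tower arising from $(R,I_0)$} if the following hold for all $i\geq 0$, where $\ol R_i=R_i/I_0R_i$.
\begin{enumerate}
\item[(a)] $R_0\cong R$ and $p\in I_0$.
\item[(b)] The map $\ol\iota_i\colon\ol R_i\to\ol R_{i+1}$ is injective.
\item[(c)] The Frobenius map of $\ol R_{i+1}$ factors as $\ol\iota_i\circ F_i$ with $F_i\colon\ol R_{i+1}\to\ol R_i$.
\item[(d)] $F_i$ is surjective.
\item[(e)] $I_0R_i$ lies in the Jacobson radical of $R_i$.
\item[(f)] $I_0$ is principal, and there is $\pi\in R_1$, independent of $i$, with $\pi^pR_1=I_0R_1$ and $\ker F_i=\pi\ol R_{i+1}$.
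\item[(g)] $R_i[I_0^\infty]=R_i[I_0]$, and there is a bijection $R_{i+1}[I_0]\to R_i[I_0]$ compatible with $F_i$.
\end{enumerate}
The \emph{tilt} is the Frobenius tower of $S=\varprojlim_{F_i}\ol R_i$.
\end{definition}

\begin{remark}\label{rem:tilt}
By \cite[Proposition 3.10, Theorem 3.35 and Lemma 3.39]{INS}, the ring $S$ is reduced, the kernel of $S\to\ol R_0$ is a principal ideal $tS$, and $\ol R_i\cong S/t^{p^i}S$. Under these isomorphisms $\ol\iota_i$ is the $p$-th power map and $F_i$ is the projection. We then say that \emph{the tilt is $(S,t)$}.

If $R_0$ is $I_0$-torsion-free, then so is each $R_i$, and $t$ is a non-zero-divisor. In this case axiom (b) says that $S$ is \emph{$p$-root closed} in $S[1/t]$. This means that every $x\in S[1/t]$ with $x^p\in S$ lies in $S$.
\end{remark}

The next lemma isolates the formal part of the argument in \cite[\S4]{Ish}.

\begin{lemma}\label{lem:recognize}
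Let $\{R_i\}$ be a tower, and let $\varpi\in R_0$ be a divisor of $p$ lying in the Jacobson radical of every $R_i$. Let $S$ be an $\F_p$-algebra and $t\in S$. Suppose given isomorphisms $R_i/\varpi R_i\cong S/t^{p^i}S$ under which the transition maps are the $p$-th power maps, and suppose that these maps are injective. Assume that some lift $\pi\in R_1$ of $t$ satisfies $\pi^pR_1=\varpi R_1$. Then \textup{(a)--(f)} hold for $I_0=(\varpi)$, and $\varprojlim\ol R_i$ is the $t$-adic completion of $S$.
\end{lemma}

\begin{proof}
The map $F_i$ is the projection $S/t^{p^{i+1}}S\to S/t^{p^i}S$. Its kernel is generated by $t^{p^i}$, which is the image of $\pi$. The other assertions are immediate.
\end{proof}

The following variant of \cite[Lemma 2.28]{BS} will supply all the flatness we need.

\begin{lemma}\label{lem:flat}
Let $A$ be a $\delta$-ring and $K$ an ideal such that $A/(p,K)$ is reduced and $\delta(K)\subset K+p^mA$. If $0\le j\le m$ and $p^jw\in K+p^{j+1}A$, then $w\in K+pA$.
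\end{lemma}

\begin{proof}
We use induction on $j$, the case $j=0$ being trivial. For $j\geq1$ we have
\begin{equation}\label{eq:deltap}
\delta(p^jw)=p^{j-1}\varphi(w)-p^{jp-1}w^p\equiv p^{j-1}w^p\pmod{p^j}.
\end{equation}
After changing $w$ modulo $p$, we may assume $p^jw\in K$. Then $p^{j-1}w^p\in K+p^jA$. By induction $w^p\in K+pA$, and reducedness gives $w\in K+pA$.
\end{proof}

\section{Perfectoid Towers from Arbitrary Orientable Prisms}

In this section we show that, for the tower generated from a prism, axiom (b) implies all the others. The new point is axiom (g).

\begin{theorem}\label{thm:prism}
Let $(A,(d))$ be an orientable prism. Put $S=A/pA$, $t=d\bmod p$, and $R_i=A/\varphi^i(d)A$, with transition maps induced by $\varphi$. Then $\{R_i\}$ is a perfectoid tower arising from $(R_0,(p))$ if and only if
\begin{equation}\label{eq:RC}
x^p\in t^{pq}S\ \Longrightarrow\ x\in t^qS\qquad\text{for all $x\in S$ and all $q=p^i$, $i\ge0$.}
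\end{equation}
In this case the transition maps are injective, the tilt is $(S,t)$, the colimit is $(\colim_\varphi A)/(d)$, and $R_i[p^\infty]\cong S[t]$.
\end{theorem}

\begin{proof}
Since $R_i/pR_i=S/t^qS$, condition \eqref{eq:RC} is axiom (b). Assume that it holds. We will use that a derived $a$-complete module has no non-zero submodule $N$ with $N=aN$. The element $\delta(d)$ is a unit \cite[Lemma 2.25]{BS}. Let $u$ be its image in $S$.

By iterating \eqref{eq:RC}, every nilpotent $x\in S$ lies in all $t^qS$. Writing $x=t^2y$, we see that $ty$ is nilpotent. So the nilradical is $t$-divisible, and $S$ is reduced. It follows that $S[t^\infty]=S[t]$, that $S[t]\cap tS=0$, and that $S$ is $t$-adically complete. By Lemma \ref{lem:flat} with $K=0$, the ideal $A[p^\infty]$ is $p$-divisible. Hence $A$ is $p$-torsion-free.

In $R_1$ we have $d^p=-p\delta(d)$. So Lemma \ref{lem:recognize} with $\pi=d$ gives (a)--(f) and the tilt. The description of the colimit is clear.

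Next we note that
\begin{equation}\label{eq:RCtor}
x^p\in S[t]+t^{pq}S\ \Longrightarrow\ x\in S[t]+t^qS.
\end{equation}
Indeed, $(t^{pq-q}x)^p\in t^{p^2q}S$. Thus $t^{pq-q}x=t^{pq}y$ for some $y$ by \eqref{eq:RC}, and $x-t^qy\in S[t]$.

We now prove (g). Put $d_i=\varphi^i(d)$. If $a\in A$ has image $\ol a\in S[t]$, then $d_ia=px$ for a unique $x\in A$. The rule $\ol a\mapsto x$ defines a map $\kappa\colon S[t]\to R_i[p]$, which is surjective because $S[t^q]=S[t]$. Applying $\delta$ to $px=d_ia$ and using \eqref{eq:deltap} gives
\[
\ol x^{\,p}=u^q\,\ol a^{\,p}+t^{pq}\,\ol{\delta(a)}\qquad\text{in }S.
\]
By \eqref{eq:RCtor} there is a unique $\mu(\ol a)\in S[t]$ with $\ol x\equiv\mu(\ol a)\bmod t^q$. Since $S[t]\cap tS=0$, we have $\mu(\ol a)^p=u^q\ol a^{\,p}$. As $S$ is reduced, the $p$-fold iterate of $\mu$ is multiplication by the unit $u^q$. So $\mu$ is bijective.

Consequently $R_i[p]\to S/t^qS$ is injective, and its image is the copy of $S[t]$ in $S/t^qS$. The injectivity says that $R_i[p]\cap pR_i=0$, so $R_i[p^\infty]=R_i[p]$. The projection $F_i$ is the identity on $S[t]$. This proves (g).

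Finally, let $x\in\ker\iota_i$. By (b) we can write $x=px_1$, and then $\iota_i(x_1)\in R_{i+1}[p]$. By \eqref{eq:RCtor}, after subtracting an element of $R_i[p]$ from $x_1$, we may assume $x_1\in pR_i$. Then $\iota_i(x_1)\in R_{i+1}[p]\cap pR_{i+1}=0$. So $\ker\iota_i$ is $p$-divisible, hence zero.
\end{proof}

For instance, take $A=\Z_p[[x,y]]/(xy)$ with $\delta(x)=\delta(y)=0$ and $d=p-x$. Then \eqref{eq:RC} holds although $p,d$ is not a regular sequence, and we obtain a tower over $\Z_p[[y]]/(py)$, a ring of the kind treated in \cite{IS}.

\section{Frobenius Liftability of Tilts}

We describe the obstruction to $F$-liftability and show that a perfectoid tower forces it to vanish.

\subsection{The obstruction class}

\begin{notation}\label{not:P}
Let $(S,\m,k)$ be a reduced $F$-finite complete Noetherian local $\F_p$-algebra. Fix a presentation $S=\ol P/J$, where $P$ is a power series ring over a Cohen ring of $k$ and $\ol P=P/pP$. Let $x_1,\dots,x_n\in P$ be the variables together with lifts of a $p$-basis of $k$. Their images form a $p$-basis of $\ol P$, so $P/p^mP$ is formally \'etale over $(\Z/p^m)[x_1,\dots,x_n]$. This has the following consequences.
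\begin{itemize}
\item If a ring $Q$ is complete along an ideal $\mathfrak b$ containing a power of $p$, then every map $P\to Q/\mathfrak b$ lifts to $Q$. In particular, $P$ has a Frobenius lift $\phi$, with $\delta$-structure $\delta_\phi$.
\item The identity of $P$ lifts to a Taylor map $P\to P[[Y_1,\dots,Y_n]]$ with $x_j\mapsto x_j+Y_j$. Its linear coefficients are the derivations $\partial_j$.
\end{itemize}
Let $\alpha\colon P\to Q$ be a local map to a complete Noetherian local ring, and let $b\in\m_Q^{\oplus n}$. Substituting $Y=b$ in the Taylor map gives a ring map $\alpha_b\colon P\to Q$ with $\alpha_0=\alpha$ and
\begin{equation}\label{eq:taylor}
\alpha_{b'}(a)-\alpha_b(a)\equiv\sum_j\alpha(\partial_ja)(b'_j-b_j)\pmod{(b,b')\cdot(b'-b)}.
\end{equation}
Here $(b)$ denotes the ideal generated by the entries of $b$.

Let $f\in P^{\oplus r}$ be a column whose entries $f_l$ lift generators of $J$, and put $D=(\partial_jf_l)_{l,j}$. A superscript $(p)$ denotes the entrywise $p$-th power.
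\end{notation}

\begin{definition}\label{def:H}
For an $S$-module $N$ put
\[
T^1(S,N)=\coker\bigl(\Der(\ol P,N)\to\Hom_S(J/J^2,N)\bigr).
\]
This is the first Andr\'e--Quillen cohomology of $S$ over $\F_p$. Let $H(S)$ be the ideal of elements annihilating $T^1(S,N)$ for all $N$.
\end{definition}

By functoriality, $H(S)$ is the annihilator of the class of the identity in $T^1(S,J/J^2)$. So $h\in P$ maps to $H(S)$ if and only if there is a matrix $M$ over $P$ with
\begin{equation}\label{eq:M}
hf\equiv DMf\pmod{pP+(f)^2}.
\end{equation}
At a regular point of $S$ the conormal sequence is split exact. Therefore, if $S[1/h]$ is regular, then a power of $h$ lies in $H(S)$. If $\dim S>0$, then $H(S)\cap\m$ contains a non-zero-divisor by prime avoidance.

Let $B=F_*S/S$. This is the group $S/S^p$ with the action $a\cdot b=a^pb$, and it is a finite $S$-module. A non-zero-divisor $t$ of $S$ is a non-zero-divisor on $B$ exactly when $S$ is $p$-root closed in $S[1/t]$.

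For $a\in J$ with a lift $\wt a\in P$, let $\Delta(a)$ be the class of $\delta_\phi(\wt a)$ in $B$. The sum and product rules for $\delta_\phi$, together with \eqref{eq:deltap}, show that $\Delta\colon J/J^2\to B$ is well defined and $S$-linear. Changing $\phi$ changes $\Delta$ by a derivation. We write
\[
o(S)\in T^1(S,B)
\]
for the class of $\Delta$. Explicitly, $s\cdot o(S)=0$ if and only if there are $b\in P^{\oplus n}$ and $c\in P^{\oplus r}$ with
\begin{equation}\label{eq:obs}
s^p\delta_\phi(f)+D^{(p)}b+c^{(p)}\equiv0\pmod{(p,f)}.
\end{equation}
The next lemma is essentially Zdanowicz's criterion \cite[\S4]{Zd}.

\begin{lemma}\label{lem:criterion}
$S$ is $F$-liftable if and only if $o(S)=0$.
\end{lemma}

\begin{proof}
Let $\wt S$ be a flat lift to $\Z/p^2$ with a Frobenius lift. Lift $P\to S$ to a surjection $P\to\wt S$. By lifting along the surjection $P\to\wt S\times_S\ol P$, we can choose $\phi$ compatible with the Frobenius lift of $\wt S$. Choose $f$ in the kernel of $P\to\wt S$. Then $p\delta_\phi(f)$ vanishes in $\wt S$, so $\delta_\phi(f)$ vanishes in $S$ by flatness. Thus $o(S)=0$.

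Conversely, assume \eqref{eq:obs} with $s=1$. After replacing $\phi$ by $\phi_{pb}$ and $f$ by $f+pc$, we have $\delta_\phi(f)\equiv0\bmod(p,f)$. Then $(p^2,f)$ is $\phi$-stable, and $P/(p^2,f)$ is flat over $\Z/p^2$ by Lemma \ref{lem:flat}.
\end{proof}

\subsection{The obstruction class of a tilt}

\begin{theorem}\label{thm:necessary}
Let $\{R_i\}$ be a $\varpi$-torsion-free perfectoid tower arising from $(R,(\varpi))$ with tilt $(S,t)$, where $S$ is as in Notation \ref{not:P}. Write $p=\wt s\varpi$, and let $s\in S$ lift the image of $\wt s$ in $S/tS$. Then
\[
s^q\cdot o(S)\in t^q\,T^1(S,B)\qquad\text{for all }q=p^i.
\]
In particular, if $(\varpi)=(p)$, then $S$ is $F$-liftable.
\end{theorem}

\begin{proof}
For $j=i,i+1$, lift $P\to S/t^{p^j}S=\ol R_j$ to $\sigma_j\colon P\to R_j/\varpi^2R_j$. The maps $\iota_i\sigma_i$ and $\sigma_{i+1}\phi$ agree modulo $\varpi$. Hence
\[
\theta=(\iota_i\sigma_i-\sigma_{i+1}\phi)/\varpi\colon P\to F_*(S/t^{pq}S)
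\]
is a derivation. Since $\Omega_{\ol P}$ is free, we can lift it to a derivation $\theta\colon\ol P\to F_*S$.

Write $\sigma_i(f_l)=\varpi a_l$. Since $\varpi$ also divides $\sigma_{i+1}(f_l)$, we have $\sigma_{i+1}\phi(f_l)=p\,\sigma_{i+1}\delta_\phi(f_l)$. Thus
\[
\theta(f_l)=\ol\iota_i(a_l)-s^{pq}\delta_\phi(f_l)\qquad\text{in }S/t^{pq}S,
\]
and $\ol\iota_i(a_l)$ is a $p$-th power. So $s^q\Delta+\theta\colon J/J^2\to B$ takes values in $t^qB$. By Remark \ref{rem:tilt}, $B$ is $t$-torsion-free, so this map is $t^q$ times an $S$-linear map. This proves the first assertion.

If $(\varpi)=(p)$, then $s$ is a unit. Krull's intersection theorem gives $o(S)=0$, and Lemma \ref{lem:criterion} applies.
\end{proof}

\section{Construction of Perfectoid Towers without Prisms}

This section proves the main theorem. We treat $I_0=(p)$ and larger ideals $I_0$ together, by means of a parameter $s$ that corresponds to $p/\varpi$.

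\begin{notation}\label{not:main}
Keep Notation \ref{not:P}. Fix $h\in H(S)\cap\m$ and $v\in\m$ such that $t=h^2v$ is a non-zero-divisor, and fix a divisor $s$ of $h$. We lift $s,h,v$ to $P$ so that $s$ still divides $h$, and use the same letters. We consider the condition
\begin{equation}\tag{C}\label{eq:C}
\text{$S$ is $p$-root closed in $S[1/t]$}\quad\text{and}\quad s\cdot o(S)=0.
\end{equation}
The second half of \eqref{eq:C} is $F$-liftability if $s=1$, and it is automatic if $s=h$.

A \emph{model} of $(S;s,h,v)$ is a $p$-torsion-free complete Noetherian local ring $R$ with elements $\wt s,\wt h,\wt v$ and the following data and property. Putting $\varpi=\wt h^2\wt v$, we are given an isomorphism $R/\varpi R\cong S/tS$ sending $\wt s,\wt h,\wt v$ to $s,h,v$, and we have $pR=\wt s\varpi R$.
\end{notation}

\subsection{Frobenius lifts with bounded poles}

\begin{construction}\label{con:Pi}
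Let $\cP$ be the $p$-adic completion of $P[1/h]$. For $q=p^i$ put
\[
e_i=p/(sh^2)^q,\qquad z_i=p/s^q=h^{2q}e_i,\qquad P_i=\Bigl\{\sum_{m\ge0}a_me_i^m\Bigm|a_m\in P\Bigr\}\subset\cP .
\]
The surjection $P[[X]]/(p-(sh^2)^qX)\to P_i$, $X\mapsto e_i$, is an isomorphism. Indeed, $\ol P\to\ol P[1/h]$ is injective, so the map to $\cP$ is injective on the graded pieces of the $X$-adic and $p$-adic filtrations. Thus $P_i$ is a complete Noetherian local ring with $P_i/e_iP_i=\ol P$. We have
\[
P_i\subset P_{i+1},\qquad e_i\in e_{i+1}P_{i+1},\qquad z_i\in z_{i+1}P_{i+1},\qquad p\in z_iP_i.
\]

For $y\in P_1^{\oplus n}$, consider $\varphi=\phi_{z_1y}\colon P\to P_1$. It satisfies $\varphi(a)\equiv a^p\bmod z_1P_1$. Since $s$ divides $h$, both $\varphi(s)/s^p$ and $\varphi(h)/h^p$ lie in $1+h^pe_1P_1$. Hence $\varphi$ extends to a Frobenius lift on $\cP$, and
\begin{equation}\label{eq:units}
\varphi(e_i)/e_{i+1},\ \ \varphi(z_i)/z_{i+1}\ \in\ 1+h^pe_1P_1,\qquad\varphi(P_i)\subset P_{i+1}.
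\end{equation}
We write $\delta$ for the corresponding $\delta$-structure on $\cP$.
\end{construction}

\begin{proposition}\label{prop:lift}
Assume \eqref{eq:C}. There are $y\in P_1^{\oplus n}$ and $G\in f+z_0P_0^{\oplus r}$ such that $\varphi=\phi_{z_1y}$ satisfies
\[
\varphi(G)\equiv G^{(p)}\pmod{z_1(G)P_1}.
\]
Moreover, $e_i$ is a non-zero-divisor on $A_i=P_i/(G)P_i$, and $A_i/e_iA_i=S$.
\end{proposition}

\begin{proof}
For each $m\ge1$ we construct a pair $(y,G)$ such that
\begin{equation}\tag{$*_m$}
\varphi(G)-G^{(p)}\equiv z_1h^pe_1^mE\pmod{z_1(G)P_1}\qquad\text{for some }E\in P_1^{\oplus r}.
\end{equation}
We will use repeatedly that $z_1^2=z_1h^{2p}e_1$ and $(p,f)\subset(z_1,G)P_1$.

\emph{Step 1: the case $m=1$.} Take $b,c$ as in \eqref{eq:obs}, and put $y=b$ and $G=f+z_0c$. Modulo $z_1h^pe_1$, formulas \eqref{eq:taylor} and \eqref{eq:units} give
\[
\varphi(f)\equiv f^{(p)}+z_1\bigl(s^p\delta_\phi(f)+D^{(p)}b\bigr),\qquad\varphi(z_0c)\equiv z_1c^{(p)},\qquad G^{(p)}\equiv f^{(p)}.
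\]
So $(*_1)$ follows from \eqref{eq:obs}.

\emph{Step 2: the error defines a class in $T^1(S,B)$.} Assume $(*_m)$, and let $\ol E\in S^{\oplus r}$ be the reduction of $E$ modulo $(e_1,G)$. We claim that $f_l\mapsto\ol E_l$ defines a linear map $J\to B$. This means that for $a\in P^{\oplus r}$,
\begin{equation}\label{eq:syzygy}
\sum_la_lf_l\in pP\ \Longrightarrow\ \sum_la_l^p\,\ol E_l\in S^p.
\end{equation}

Put $K=(G)\cP$, so that $\cP/(p,K)=S[1/h]$. Dividing $(*_m)$ by $p$ gives $\delta(G)\equiv p^m\lambda^pE\bmod K$, where $\lambda=h/(s(sh^2)^m)$ is a unit of $\cP$. Hence, for every $a\in\cP^{\oplus r}$,
\begin{equation}\label{eq:deltaG}
\delta\Bigl(\sum_la_lG_l\Bigr)\equiv p^m\lambda^p\sum_l\varphi(a_l)E_l\pmod K.
\end{equation}
In particular, Lemma \ref{lem:flat} applies to $K$ for $j\le m$.

Let $a$ be as in \eqref{eq:syzygy}. Then $\sum a_lG_l\in p\cP$. If $\sum a_lG_l=p^jw$ with $1\le j\le m$, then $w\in K+p\cP$ by the lemma. So we can alter $a$ by a multiple of $p^j$ to make the sum divisible by $p^{j+1}$. Thus we may assume $\sum a_lG_l=p^{m+1}w$, without changing $a$ modulo $p$. By \eqref{eq:deltap} and \eqref{eq:deltaG},
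\[
p^m\Bigl(\lambda^p\sum_la_l^pE_l-w^p\Bigr)\in K+p^{m+1}\cP.
\]
By the lemma again, $\sum a_l^p\ol E_l$ is a $p$-th power in $S[1/h]$. Since $S$ is $p$-root closed in $S[1/t]$, it is a $p$-th power in $S$. This proves \eqref{eq:syzygy}.

\emph{Step 3: correction of the error.} Since $h$ annihilates $T^1(S,B)$, there are $b\in P^{\oplus n}$ and $c\in P^{\oplus r}$ with
\begin{equation}\label{eq:correct}
h^p\ol E+D^{(p)}b+c^{(p)}=0\quad\text{in }S^{\oplus r}.
\end{equation}
Put
\[
y'=y+e_1^mb,\qquad\varphi'=\phi_{z_1y'},\qquad G'=G+z_0e_0^mc.
\]
We compute modulo $\mathfrak c=z_1h^pe_1^{m+1}P_1$, which contains $z_1^2e_1^m$.

On $P$ we have $\varphi'\equiv\varphi\bmod z_1e_1^m$. So $\varphi'(s)/\varphi(s)$ and $\varphi'(h)/\varphi(h)$ lie in $1+h^pe_1^{m+1}P_1$. The same then holds for $\varphi'(e_0)/\varphi(e_0)$ and $\varphi'(z_0)/\varphi(z_0)$. It follows that $\varphi'\equiv\varphi$ modulo $h^pe_1^{m+1}P_1$ on $P_0$, and modulo $\mathfrak c$ on $z_0P_0$. Together with \eqref{eq:taylor} and \eqref{eq:units}, this gives
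\[
\varphi'(G)\equiv\varphi(G)+z_1e_1^mD^{(p)}b,\qquad\varphi'(z_0e_0^mc)\equiv z_1e_1^mc^{(p)}\pmod{\mathfrak c}.
\]
Since $G'\equiv G\bmod z_1e_1^m$, we also have $G'^{(p)}\equiv G^{(p)}\bmod\mathfrak c$ and $z_1(G)P_1\subset z_1(G')P_1+\mathfrak c$. Therefore
\[
\varphi'(G')-G'^{(p)}\equiv z_1e_1^m\bigl(h^pE+D^{(p)}b+c^{(p)}\bigr)\pmod{z_1(G')P_1+\mathfrak c}.
\]
Write $E=E_0+e_1E'$ with $E_0\in P^{\oplus r}$. The term $e_1E'$ contributes an element of $\mathfrak c$. By \eqref{eq:correct}, the rest of the bracket has entries in $(p,f)\subset(z_1,G')P_1$. So the right-hand side vanishes modulo $z_1(G')P_1+\mathfrak c$, and $(y',G')$ satisfies $(*_{m+1})$.

\emph{Step 4: the limit.} The vectors $y$ converge $e_1$-adically, and the vectors $(G-f)/z_0$ converge $e_0$-adically. For the limit, the entries of $\varphi(G)-G^{(p)}$ lie in $z_1(G)P_1+e_1^mP_1$ for all $m$. By Krull's theorem they lie in $z_1(G)P_1$.

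Now $K=(G)\cP$ is $\delta$-stable, so Lemma \ref{lem:flat} applies for every $j$. Suppose that $w\in P_i$ and $e_i^jw\in(G,e_i^{j+1})P_i$. Then $w$ vanishes in $S[1/h]$, and hence in $A_i/e_iA_i=S$. So the $e_i$-adic graded ring of $A_i$ is a polynomial ring over $S$. Since $A_i$ is separated, $e_i$ is a non-zero-divisor.
\end{proof}

\subsection{Construction of the towers}

The maps $\varphi\colon A_i\to A_{i+1}$ now replace the Frobenius lift of a prism. The sequence $e_i,h$ is regular on the Noetherian local ring $A_i$. So $h$ and $z_i$ are also non-zero-divisors on $A_i$.

\begin{proposition}\label{prop:tower}
Assume \eqref{eq:C}. For a unit $\gamma\in A_0$, put $d=e_0-\gamma v$ and $R_i=A_i/\varphi^i(d)A_i$. Then $R_0$ is a model with $\varpi R_0=z_0R_0$. The rings $R_i$ form a perfectoid tower arising from $(R_0,(z_0))$ with tilt $(S,t)$. They are $p$-torsion-free complete Noetherian local rings, and the transition maps are finite and injective.
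\end{proposition}

\begin{proof}
Let $q=p^i$. By \eqref{eq:units} and induction, $\varphi^i(e_0)$ and $\varphi^i(z_0)$ are unit multiples of $e_i$ and $z_i$, and $\varphi^i(v)\equiv v^q\bmod z_i$. Since $z_i=h^{2q}e_i$ and $h$ is not a unit, $\varphi^i(d)$ is a unit multiple of
\[
d_i=e_i-\gamma_iv^q\qquad\text{for some }\gamma_i\in A_i^\times.
\]
Both $p$ and $G-f$ vanish modulo $z_i$, so
\[
A_i/z_iA_i=S[[e_i]]/(h^{2q}e_i),\qquad A_i/hA_i=(S/hS)[[e_i]].
\]
Since $v\in\m$, a lift of $d_i$ to $S[[e_i]]$ has Weierstrass degree one. The quotient of $S[[e_i]]$ by it is therefore $S$, and $e_i$ maps to a unit multiple of $v^q$. Hence $P\to R_i$ induces an isomorphism
\[
S/t^qS\cong R_i/z_iR_i.
\]
The transition maps become the $p$-th power maps because $\varphi(a)\equiv a^p\bmod z_1$ for $a\in P$. They are injective by \eqref{eq:C}.

The sequence $e_i,d_i$ is regular on $A_i$ because $v$ is a non-zero-divisor on $S$. The sequence $h,d_i$ is regular because $d_i$ has Weierstrass degree one over $S/hS$. Permuting these sequences, we find that $e_i$ and $h$ are non-zero-divisors on $R_i$. So are $z_i$ and $p=s^qz_i$. In particular, axiom (g) is trivial.

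In $R_i$ we have $z_iR_i=(h^2v)^qR_i$. For $i=0$ this shows that $R_0$ is a model. For $i=1$ it shows that Lemma \ref{lem:recognize} applies with $\pi=h^2v$. The transition maps are finite and injective modulo $z_0$. By completeness and torsion-freeness, they are finite and injective.
\end{proof}

To reach every model, we need a finite determinacy statement.

\begin{lemma}\label{lem:determinacy}
\begin{enumerate}
\item Assume \eqref{eq:C}. Every model $R$ is isomorphic to the ring $R_0$ of Proposition \ref{prop:tower} for some $\gamma$, in such a way that $\varpi R$ corresponds to $z_0R_0$.
\item Let $R$ be a complete Noetherian local $\F_p$-algebra with non-zero-divisors $\wt h,\wt v$ and an isomorphism $S/tS\cong R/\wt h^2\wt vR$ sending $h,v$ to $\wt h,\wt v$. Then there is an isomorphism $S\cong R$ that agrees with the given one modulo $\wt h\wt v$.
\end{enumerate}
\end{lemma}

\begin{proof}
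(1) By \eqref{eq:M}, the entries of $hG-DMG$ lie in $z_0P_0+(G)^2$. They also lie in $(G)$, and $z_0$ is a non-zero-divisor on $A_0$. Hence
\begin{equation}\label{eq:MG}
hG\equiv DMG\pmod{(z_0,G)\cdot(G)}\qquad\text{in }P_0.
\end{equation}

Lift $P\to S/tS\cong R/\varpi R$ to $\sigma_1\colon P\to R$. Let $\sigma\colon P\to R$ be any map congruent to $\sigma_1$ modulo $\wt h\wt v$. Then $\sigma(h)$ and $\sigma(v)$ are unit multiples of $\wt h$ and $\wt v$. Also $\wt s$ is a unit multiple of $\sigma(s)$, because $\sigma(s)$ divides $\wt h$. So $\sigma$ extends to $P_0$ by $e_0\mapsto p/\sigma(sh^2)$, and
\[
\sigma(e_0)R=\wt vR,\qquad\sigma(z_0)R=\varpi R.
\]
In particular, $\sigma_1(G)\equiv0\bmod\wt h^2\wt v$.

Suppose that $\sigma_m$ is such a map with $\sigma_m(G)\equiv0\bmod\wt h^2\wt v^m$. Put
\[
b=-\sigma_m(MG)/\sigma_m(h)\in\wt h\wt v^mR^{\oplus n},\qquad\sigma_{m+1}=(\sigma_m)_b.
\]
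The ratios $\sigma_{m+1}(s)/\sigma_m(s)$ and $\sigma_{m+1}(h)/\sigma_m(h)$ lie in $1+\wt v^mR$. So $\sigma_{m+1}\equiv\sigma_m$ modulo $\wt v^m$ on $P_0$, and modulo $\varpi\wt v^m$ on $z_0P_0$. By \eqref{eq:taylor} and \eqref{eq:MG},
\[
\sigma_{m+1}(G)\equiv\sigma_m(G)+\sigma_m(D)b=\frac{\sigma_m(hG-DMG)}{\sigma_m(h)}\equiv0\pmod{\wt h^2\wt v^{m+1}}.
\]

The limit of the $\sigma_m$ is a map $\sigma\colon A_0\to R$ inducing the given isomorphism $A_0/(e_0,v)=S/vS\cong R/\wt vR$. So $\sigma$ is surjective, and $\sigma(e_0)=\sigma(\gamma v)$ for some unit $\gamma\in A_0$. The resulting surjection $R_0\to R$ is bijective modulo $v$, and $\sigma(v)$ is a non-zero-divisor on $R$. By Nakayama's lemma its kernel is zero.

(2) Run the same iteration with $\ol P$, $f$ and $0$ in place of $P_0$, $G$ and $z_0$. Now \eqref{eq:MG} is just \eqref{eq:M}, and the maps $\sigma_m$ need not be extended. The limit is a surjection $S\to R$ which is bijective modulo $v$, hence an isomorphism.
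\end{proof}

\begin{theorem}\label{thm:main}
Keep Notation \ref{not:main}.
\begin{enumerate}
\item If \eqref{eq:C} holds, then models exist, and every model $R$ has a perfectoid tower arising from $(R,(\varpi))$. It can be chosen to consist of $p$-torsion-free complete Noetherian local rings with finite injective transition maps.
\item If a model $R$ has a perfectoid tower arising from $(R,(\varpi))$, then the tilt of this tower is isomorphic to $(S,t)$, and \eqref{eq:C} holds.
\end{enumerate}
\end{theorem}

\begin{proof}
Assertion (1) is Proposition \ref{prop:tower} together with Lemma \ref{lem:determinacy}(1).

For (2), let $(S',t')$ be the tilt. By Remark \ref{rem:tilt}, $t'$ is a non-zero-divisor, $S'$ is $t'$-adically complete, and $S'/t'S'\cong R/\varpi R\cong S/tS$. So $S'$ is a complete Noetherian local ring, and $R_1$ is local by (e).

Lift $\wt h,\wt v$ modulo $\varpi$ to $h',v'\in S'$. Then lift the images of $h',v'$ in $S'/t'^pS'=\ol R_1$ to $h_1,v_1\in R_1$. We have $h_1^p\equiv\wt h$ and $v_1^p\equiv\wt v$ modulo $\wt h^2\wt vR_1$. So $h_1^p$ and $v_1^p$ are unit multiples of $\wt h$ and $\wt v$, and $(h_1^2v_1)^pR_1=\varpi R_1=\pi^pR_1$.

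On the other hand, $h_1^2v_1$ maps into $\ker F_0$, so $h_1^2v_1=\pi c$ for some $c\in R_1$. Taking $p$-th powers shows that $c$ is a unit. Thus $h'^2v'$ generates $\ker F_0=t'S'/t'^pS'$. By Nakayama's lemma it generates $t'S'$.

Lemma \ref{lem:determinacy}(2) now gives an isomorphism $S\cong S'$ which agrees with the given one modulo $h'v'$. It sends $h,v$ to unit multiples of $h',v'$. Since $s$ divides $h$, it sends $s$ to a unit multiple of any lift of $\wt s$. So the tilt is $(S,t)$, and $S$ is $p$-root closed in $S[1/t]$. Finally, Theorem \ref{thm:necessary} gives $s\cdot o(S)\in t\,T^1(S,B)$, and this module is zero because $t\in H(S)$.
\end{proof}

Theorem \ref{intro:main} is the case $s=1$, by Lemma \ref{lem:criterion}.

\begin{corollary}\label{cor:tilts}
Let $S$ be as in Notation \ref{not:P}, with $\dim S>0$.
\begin{enumerate}
\item If $S$ is weakly normal, then it is the tilt of a $p$-torsion-free Noetherian perfectoid tower. Such a tower exists with $I_0=(p)$ if and only if $S$ is $F$-liftable.
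\item Let $t\in\m$ be a non-zero-divisor such that $S[1/t]$ is regular, and let $N\gg0$. Then $(S,t^N)$ is the tilt of a $p$-torsion-free perfectoid tower with $I_0=(p)$ if and only if $S$ is $F$-liftable and $p$-root closed in $S[1/t]$.
\end{enumerate}
\end{corollary}

\begin{proof}
Necessity follows from Theorem \ref{thm:necessary} and Remark \ref{rem:tilt}. For existence in (1), take a non-zero-divisor $h\in H(S)\cap\m$ and $v=h$. Apply Theorem \ref{thm:main} with $s=h$, or with $s=1$ if $S$ is $F$-liftable. For (2), choose $a\geq1$ with $t^a\in H(S)$. For $N>2a$, take $s=1$, $h=t^a$ and $v=t^{N-2a}$.
\end{proof}

\section{Examples}

\subsection{Surfaces and hypersurfaces}

In this subsection $k$ is algebraically closed.

\begin{example}\label{ex:surface}
Kawakami--Takamatsu \cite{KT1,KT2} prove that a normal surface singularity over $k$ is $F$-liftable if and only if it is $F$-pure and is not a rational double point of type $E_8^1$ in characteristic $5$. Lemma \ref{lem:criterion} holds with the same proof before completion, and $T^1(S,B)$ commutes with completion. So $F$-liftability can be tested on the completed local ring.

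By Corollary \ref{cor:tilts}, the completed local ring of every normal surface singularity is the tilt of a $p$-torsion-free perfectoid tower. One can take $I_0=(p)$ exactly for the $F$-pure singularities other than $E_8^1$ in characteristic $5$.
\end{example}

\begin{example}
Let $P=W(k)[[x_1,\dots,x_n]]$, and let $f\in P$ be such that $S=\ol P/(f)$ is normal and singular. Take $h=\partial_jf$ and a non-unit $v\in P$ with $hv\ne0$ in $S$. By Theorem \ref{thm:main}, the ring $P/(f,\,p-h^2v)$ has a perfectoid tower with $I_0=(p)$ if and only if $S$ is $F$-liftable. The ring $P/(f,\,p-h^3v)$ always has one with $I_0=(h^2v)$.

For instance, let $a\ge2$ be prime to $p$, and put
\[
R=W(k)[[x,y,z]]/(x^a+y^a+z^a,\ p-x^N).
\]
Suppose $N\ge2a-1$. By Example \ref{ex:surface}, there is a tower arising from $(R,(p))$ exactly when $a=2$, or $a=3$ and $p\equiv1\bmod3$. If $N\ge3a-2$, there is always a tower arising from $(R,(x^{N-a+1}))$.
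\end{example}

\subsection{A ring that does not come from a prism}

Call an $\F_p$-algebra \emph{unliftable} if it is not of the form $A/pA$ with $A$ $p$-torsion-free. We first construct unliftable rings that are $F$-liftable. The tool is a standard depth argument.

\begin{lemma}\label{lem:component}
Let $A$ be complete along a non-zero-divisor $a$, and assume that $E=A/aA$ is a Noetherian local ring.
\begin{enumerate}
\item Let $Q=E/N$ be regular, and assume that $\Supp N\cap\Spec Q$ has codimension at least $3$ in $\Spec Q$. Then $A$ has an $a$-torsion-free quotient $A'$ with $A'/aA'=Q$.
\item Let $E=Q\times_\Lambda Q$, where $Q$ is regular and $\Lambda$ is a quotient of $Q$ of codimension at least $3$. Let $A/K'$ and $A/K''$ be the quotients given by \textup{(1)} for the two projections. Then $K'\cap K''=0$, and $C=A/(K'+K'')$ is $a$-torsion-free with $C/aC=\Lambda$.
\end{enumerate}
\end{lemma}

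\begin{proof}
(1) The scheme $U=\Spec Q\setminus\Supp N$ is an open subscheme of $\Spec E$. By the depth hypothesis, $H^0(U,\mathcal O)=Q$ and $H^1(U,\mathcal O)=0$. Hence $A'=\varprojlim_m H^0(U,\mathcal O_{\Spec A/a^mA})$ is $a$-torsion-free and complete, with reduction $Q$. The map $A\to A'$ is surjective modulo $a$, so it is surjective.

(2) The map $A\to A/K'\times A/K''$ is injective modulo $a$. So it is injective and its cokernel is $a$-torsion-free. This cokernel is $C$.
\end{proof}

\begin{construction}\label{con:unliftable}
By Jelisiejew \cite[Theorem 1.3 and the discussion following it]{Je}, there is a finite $\F_p$-algebra $\Lambda_0$ that has a flat lift $\wt\Lambda_0$ to $\Z/p^2$ but none to $\Z/p^3$. Passing to a factor, we may assume it is local, with residue field $k$. At each step below, $P$ is a power series ring over $W(k)$, chosen anew so that the ring under consideration is a quotient of $\ol P$ of codimension at least $3$.

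Let $\Lambda_1=\ol P\ltimes\Lambda_0$ be the trivial square-zero extension. It is $F$-liftable, by means of the endomorphism $(a,m)\mapsto(\phi(a),0)$ of $(P/p^2P)\ltimes\wt\Lambda_0$. Suppose that $\Lambda_1=A/pA$ with $A$ $p$-torsion-free, which we may take $p$-adically complete. Lift $P\to\ol P\subset\Lambda_1$ to $P\to A$. Lemma \ref{lem:component}(1) gives a quotient $A'$ lifting $\ol P$. The kernel of $A\to A'$ is a complete $p$-torsion-free $P$-module whose reduction is $\Lambda_0$. It is cyclic by Nakayama's lemma, so it is a flat lift of the ring $\Lambda_0$. This is impossible, so $\Lambda_1$ is unliftable.

For $j=1,2$, put $\Lambda_{j+1}=\ol P\times_{\Lambda_j}\ol P$. It is unliftable by Lemma \ref{lem:component}(2). Let $\wt\Lambda_j$ be a flat lift to $\Z/p^2$ with a Frobenius lift. As in the proof of Lemma \ref{lem:criterion}, it is a quotient of $P$ compatibly with some $\phi$. So $(P/p^2P)\times_{\wt\Lambda_j}(P/p^2P)$ shows that $\Lambda_{j+1}$ is $F$-liftable.

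The ring $\Lambda_2$ is reduced, and $\Lambda_3$ is weakly normal. Indeed, suppose that $(a,b)\in\Frac(\ol P)^2$ and $(a,b)^p\in\Lambda_3$. Then $a,b\in\ol P$, and $(a-b)^p$ vanishes in the reduced ring $\Lambda_2$. So $(a,b)\in\Lambda_3$.
\end{construction}

\begin{theorem}\label{thm:noprism}
There is a $p$-torsion-free complete Noetherian local ring $R$ with the following properties.
\begin{enumerate}
\item There is a perfectoid tower arising from $(R,(p))$ whose tilt is the unliftable ring $\Lambda_3$.
\item $R$ is not isomorphic to $A/I$ for any prism $(A,I)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $S=\Lambda_3=\ol P\times_{\Lambda_2}\ol P$ and $\wt\Lambda_2=P/K$. Take $h\in K\setminus pP$, and view it diagonally in $S$. It is a non-zero-divisor and $S[1/h]$ is regular. After replacing $h$ by a power, we may assume $h\in H(S)$. Put
\[
d=p-h^3,\qquad Q=P/dP,\qquad R=Q\times_{\Lambda_2}Q.
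\]
Then $Q$ is a regular local ring of mixed characteristic, and $R$ is $p$-torsion-free.

(1) The ring $P^*=P\times_{P/K}P$ surjects onto both $S$ and $R$. We have $d\equiv p\bmod K$, and $pa\in K$ implies $a\in K+pP$ by flatness. So the two kernels are $(p,(p^2,0))$ and $(d,(dp,0))$. Since $(h^3,0)\in P^*$, we have $(dp,0)\equiv(p^2,0)\bmod pP^*$. Hence $R/pR\cong S/h^3S$. As $p=h^3$ in $R$, this ring is a model of $(S;1,h,h)$, and Theorem \ref{thm:main} applies.

(2) Suppose $R\cong A/I$. Then $A$ is local, so $I=aA$ for a non-zero-divisor $a$, and $A$ is $a$-adically complete. Take $K'$, $K''$ and $C$ as in Lemma \ref{lem:component}(2). The rings $A/K'$ and $A/K''$ are regular local rings in which $p\neq0$.

Since $K'K''=0$ and $K'$ is prime, either $\varphi(K')\subset K'$ or $\varphi(K'')\subset K'$. The second inclusion gives $K''\subset\sqrt{K'+pA}$, and hence $\Spec Q/pQ\subset\Spec\Lambda_2$. This contradicts the codimension of $\Lambda_2$. So $K'$ is $\varphi$-stable. It is $\delta$-stable because $A/K'$ is $p$-torsion-free. The same holds for $K''$, and thus $C$ is a $\delta$-ring.

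Since $C/aC=\Lambda_2$ has characteristic $p$, we have $p=ab$ for some $b\in C$. The element $\delta(p)=a^p\delta(b)+\varphi(b)\delta(a)$ is a unit, so $b$ is a unit. Therefore $C$ is $p$-torsion-free with $C/pC=\Lambda_2$. This contradicts the unliftability of $\Lambda_2$.
\end{proof}

\subsection{Sharpness of the hypothesis on $t$}\label{sub:sharp}

One might hope that the theorem of \cite{Ish} holds for every $F$-liftable ring, with no condition on $t$ other than root closedness. This is false.

\begin{example}
The ring $S=\Lambda_3[[T]]$ is $F$-liftable and $p$-root closed in $S[1/T]$. But $(S,T)$ is not the tilt of a $p$-torsion-free tower with $I_0=(p)$, since the first term of such a tower would lift $\Lambda_3$.
\end{example}

Nor can $v$ be a unit in Theorem \ref{intro:main}.

\begin{example}
Let $p$ be odd and $S=\F_p[[h,w]]/(w^2-h^2)$. This node is weakly normal and $F$-liftable, and $h\in H(S)$. The $p$-torsion-free ring
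\[
R=\Z_p[[h,w]]/(p-h^2,\ w^2-h^6)
\]
satisfies $R/pR\cong S/h^2S$ and $p=h^2$. Suppose that there is a perfectoid tower arising from $(R,(p))$. By (b) and (f), every $x\in R_1$ with $x^p\in\pi^pR_1$ lies in $\pi R_1$. Now $w^p=wh^{3(p-1)}\in p^pR\subset\pi^{p^2}R_1$. Dividing by $\pi$ repeatedly, we get $w\in\pi^pR_1=pR_1$. Then $w\in pR$ by (b), which is false.
\end{example}

These examples leave one case open, which we have not been able to settle. Passing from $t$ to $t^{p^i}$ corresponds to discarding the first $i$ terms of a tower, so it concerns only finitely many terms.

\begin{question}
Does Corollary \ref{cor:tilts}(2) hold with $N=1$?
\end{question}

\end{document}
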